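\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Subadditivity of entropy under bounded interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the subadditivity of entropy, on which the entropy method rests, holds with a dimension-free constant for dependent variables whose log-density has small interaction in a spectral sense. The underlying spaces and marginal distributions are arbitrary, and the constant is optimal in the mean-field limit. Applications give a Bernstein-type inequality for dependent variables, the Chernoff exponent of a function of independent variables up to an additive error, and $O(n\ln n)$ mixing of the Gibbs sampler.
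\end{abstract}

\section{Introduction}

If $\nu$ is the joint law of $n$ independent variables and $\pi$ is another probability measure on the same product space, then
\begin{equation}
KL(\pi,\nu)\leq A\sum_{k=1}^{n}E_{x\sim\pi}\left[KL(\pi_k^x,\nu_k^x)\right]
\label{sub}
\end{equation}
holds with $A=1$. Here $KL$ is the Kullback-Leibler divergence, and $\pi_k^x$, $\nu_k^x$ are the conditional laws of the $k$-th coordinate, given that the other coordinates agree with $x$. This is the subadditivity of entropy. For $A>1$ it is also called approximate tensorization.

The entropy method uses independence only through (\ref{sub}). Maurer \cite{M17} applied it to extend Bernstein's inequality from sums to functions of bounded interaction, that is, functions with small mixed second differences. Sums have a further property, which accounts for much of their theory: tilting a product measure by the exponential of a sum gives another product measure. In this work we prove the counterpart for functions of bounded interaction. The tilted measure satisfies (\ref{sub}) with a constant which does not depend on $n$.

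We use the notation of \cite{M17}. Let $\mu=\prod\mu_k$ be a product probability measure on a product $\Omega=\prod_{k=1}^n\Omega_k$ of measurable spaces, and let $\mathcal{A}(\Omega)$ denote the bounded measurable real functions on $\Omega$. The operator $S_y^k$ substitutes $y\in\Omega_k$ for the $k$-th argument, and $D^k_{y,y'}=S^k_y-S^k_{y'}$. For a probability measure $\rho$ and a bounded function $h$, the tilted, or thermal, measure is
\[
\rho[h]=\frac{e^{h}}{E_\rho e^{h}}\,\rho .
\]
If $\nu=\mu[f]$, then $\nu_k^x$ is the tilt of $\mu_k$ by $y\mapsto(S_y^kf)(x)$.

\begin{definition}
For $f\in\mathcal{A}(\Omega)$ and $x,y,y'\in\Omega$ let $M_f(x,y,y')$ be the symmetric $n\times n$ matrix with zero diagonal and off-diagonal entries $(D^l_{y_l,y_l'}D^k_{y_k,y_k'}f)(x)$. Let $c_{kl}(f,x)$ be the supremum of the $(k,l)$-entry over $y$ and $y'$. Define
\begin{align*}
K(f)&=\sup_{x,y,y'}\lambda_{\max}\left(M_f(x,y,y')\right),&
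L(f)^2&=\sup_{x}\max_k\sum_{l}c_{kl}(f,x)^2,\\
\kappa(f)&=K(f)/4+2L(f)^2,&
J(f)^2&=\sup_x\sum_{k,l}c_{kl}(f,x)^2 .
\end{align*}
\end{definition}

The functional $J$ is the interaction functional of \cite{M17}. All four quantities are non-negative, do not involve $\mu$, and are unchanged when a sum of functions of single coordinates is added to $f$. Since $K\leq J$ and $2L^2\leq J^2$, we have $\kappa\leq J/4+J^2$. But $\kappa$ can be small while $J$ is of order $\sqrt{n}$. We can now state the main result.

\begin{theorem}
\label{main}Suppose that $f\in\mathcal{A}(\Omega)$ satisfies $\kappa(f)<1$, and let $\nu=\mu[f]$. Then for every $g\in\mathcal{A}(\Omega)$ and $\pi=\nu[g]$
\[
KL(\pi,\nu)\leq\frac{1}{1-\kappa(f)}\sum_{k=1}^{n}E_{x\sim\pi}\left[KL(\pi_k^x,\nu_k^x)\right].
\]
\end{theorem}

Remarks:

1. No lower bound on conditional probabilities is assumed, and $f$ need not be a sum of terms which each involve few variables.

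2. Let $\Omega=\{-1,1\}^n$ and let $\nabla^2f$ be the Hessian of the multilinear extension of $f$. Then
\[
\kappa(f)=\max_{x\in\Omega}\lambda_{\max}\left(\nabla^2f(x)\right)+32\max_{x\in\Omega}\max_k\sum_l\left(\partial_k\partial_lf(x)\right)^2 .
\]
If the Hessians have operator norm at most $\beta$, then $\kappa(f)\leq\beta+32\beta^2$. Under this hypothesis, with $\beta$ small, Anari, Jain, Koehler, Pham and Vuong \cite{AJKPV24} proved a dimension-free Poincar\'{e} inequality, and (\ref{sub}) with a constant of order $n^{O(\beta)}$. Theorem \ref{main} removes the dependence on $n$. For $\beta\leq1/8$ it gives $A=8/3$.

3. The functional $K$ takes cancellations between interactions into account, and it involves only the largest eigenvalue. In this respect the hypothesis is an analogue of the Bakry-\'{E}mery criterion \cite{BE}. For $f=-(\beta/n)\sum_{k<l}x_kx_l$ on the cube we have $\kappa(f)\rightarrow0$ as $n\rightarrow\infty$, for every fixed $\beta>0$.

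4. Let $\sigma_k^2(g)(x)$ be the variance of $g$ in its $k$-th argument under $\nu_k^x$, and let $\Sigma_\nu^2(g)=\sum_k\sigma_k^2(g)$. Applying the theorem to $\epsilon g$ and letting $\epsilon\rightarrow0$ gives the Efron-Stein inequality
\begin{equation}
\mathrm{Var}_\nu(g)\leq\frac{E_\nu\left[\Sigma^2_\nu(g)\right]}{1-\kappa(f)}.\label{ES}
\end{equation}

The coefficient of $K$ in $\kappa$ is optimal. We have not optimized the coefficient of $L^2$, but some condition besides one on $K$ is necessary.

\begin{proposition}
\label{sharp}Let $\mu$ be uniform on $\{-1,1\}^n$ and let $A(f)$ be the best constant in (\ref{sub}) for $\nu=\mu[f]$.

(i) If $0\leq\beta<1$ and $f_n=(\beta/n)\sum_{k<l}x_kx_l$, then $\kappa(f_n)\rightarrow\beta$ and $A(f_n)\rightarrow1/(1-\beta)$.

(ii) For every $\epsilon>0$ there is $c>0$ such that, for infinitely many $n$, some quadratic polynomial $f$ has $K(f)\leq\epsilon$ and $A(f)\geq e^{cn}$.
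\end{proposition}

We give three applications of Theorem \ref{main}. The first frees the Bernstein-type inequality of \cite{M17} from the assumption of independence.

\begin{theorem}
\label{bernstein}Let $\nu=\mu[f]$ with $\kappa(f)<1$ and let $A=1/(1-\kappa(f))$. Suppose that $g\in\mathcal{A}(\Omega)$ satisfies $D^k_{y,y'}g\leq b$ for all $k,y,y'$, and put
\[
a=J(g)+\frac{b}{2}\left(K(f)+K(-f)+L(f)^2\right).
\]
Then for all $t>0$
\[
\nu\left\{g-E_\nu g>t\right\}\leq\exp\left(\frac{-t^2}{2AE_\nu\left[\Sigma_\nu^2(g)\right]+\left(2b/3+Aa\right)t}\right).
\]
\end{theorem}

For $f=0$ the constants are those of \cite{M17}, where, for independent variables, a one-sided bound $b$ and a distribution-dependent variant of $J$ suffice.

The second application concerns independent variables. For sums, Bernstein's inequality is a relaxation of the Cram\'{e}r-Chernoff bound, whose exponent is the least entropy cost of moving the mean by a change of the individual distributions. The same principle holds for functions of bounded interaction. Let
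\[
\Phi(f)=\sup\left\{E_\rho f-KL(\rho,\mu):\rho\text{ is a product probability measure}\right\}.
\]

\begin{theorem}
\label{meanfield}If $f\in\mathcal{A}(\Omega)$ and $\kappa(f)<1$, then
\[
0\leq\ln E_\mu e^{f}-\Phi(f)\leq\frac{J(f)^2}{5\left(1-\kappa(f)\right)}.
\]
\end{theorem}

\begin{corollary}
\label{cramer}Let $\beta>0$ and $\kappa(\beta f)<1$, and suppose that $\rho$ attains the supremum in $\Phi(\beta f)$. With $t=E_\rho f$, $s^2=\mathrm{Var}_\rho(f)$ and $I=KL(\rho,\mu)$ we have
\[
\mu\{f\geq t\}\leq\exp\left(-I+\frac{\beta^2J(f)^2}{5\left(1-\kappa(\beta f)\right)}\right)
\quad\text{and}\quad
\mu\{f\geq t-2s\}\geq\frac12e^{-I-2\beta s}.
\]
\end{corollary}

If $f$ is $n$ times a non-degenerate U-statistic with a fixed bounded kernel, and $\beta$ is small and fixed, then $I$ is of order $n$ and $s=O(\sqrt n)$, while the correction in the upper bound stays bounded.

The third application is to the Gibbs sampler for $\nu$, which at each step picks $k$ uniformly at random and redraws $x_k$ from $\nu_k^x$.

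\begin{theorem}
\label{gibbs}Let $\nu=\mu[f]$ with $\kappa(f)<1$, and let $\epsilon\in(0,1)$. From every starting point, the law of the Gibbs sampler is within $\epsilon$ of $\nu$ in total variation once the number of steps is at least
\[
\frac{3n}{1-\kappa(f)}\ln\frac{2n}{\epsilon}+2 .
\]
\end{theorem}

Inequality (\ref{sub}) was proved under conditions of Dobrushin type by Caputo, Menz and Tetali \cite{CMT}, Marton \cite{Marton} and Caputo, M\"{u}nch and Salez \cite{CMS}. G\"{o}tze, Sambale and Sinulis \cite{GSS} derive higher order concentration under such conditions. These conditions involve the absolute values of the interactions, so they fail when all pairs interact with strength of order $n^{-1/2}$ and varying signs. For quadratic $f$, spectral conditions were found by Bauerschmidt and Bodineau \cite{BB} and Eldan, Koehler and Zeitouni \cite{EKZ}, and developed in \cite{AJKPV22,CE,AKV,CCP}. These proofs use the quadratic structure, and for the Sherrington-Kirkpatrick model they cover a larger range of temperatures than Theorem \ref{main} does. For general $f$ the closest work is \cite{AJKPV24}, which builds on \cite{ABXY} and also has sharper results for random $p$-spin Hamiltonians. Approximations like Theorem \ref{meanfield} were obtained by Chatterjee and Dembo \cite{CD} and Eldan \cite{Eldan} for functions with low gradient complexity, and by Lacker, Mukherjee and Yeung \cite{LMY}, with an error given by mixed second derivatives, for strongly log-concave measures on $\mathbb{R}^n$.

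Our proof examines a measure for which (\ref{sub}) is most violated. The use of extremal functions for logarithmic Sobolev inequalities goes back to Rothaus \cite{Rothaus}, and Salez and Youssef \cite{SY} have used it for Markov chains. The reduction to pairs of variables is in the spirit of the Bochner method of \cite{BCDP,CDP} and of Oppenheim's theorem \cite{Opp} for spectral gaps. See \cite{CCZ} for a recent use of curvature on the cube. The new steps are Lemma \ref{two} and Proposition \ref{criterion}, which carry out this reduction for the conditional entropies in (\ref{sub}).

Section 2 proves Theorem \ref{main} and Proposition \ref{sharp}. The three applications follow in Sections 3 to 5.

\section{Proof of Theorem \protect\ref{main}}

It is enough to prove Theorems \ref{main}, \ref{bernstein} and \ref{meanfield} when $\Omega$ is finite and $\mu$ is strictly positive, and we assume this in their proofs. The approximation argument is in the appendix.

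\subsection{Definitions and tools}

Call a signed measure $\xi$ on a finite set \emph{balanced} if its total mass is zero, and write $\Vert\xi\Vert=\frac12\sum_y|\xi(y)|$. Pinsker's inequality states that $2\Vert\pi-\rho\Vert^2\leq KL(\pi,\rho)$. For strictly positive $\pi$ and $\rho$ it gives
\begin{equation}
4\Vert\pi-\rho\Vert^2\leq KL(\pi,\rho)+KL(\rho,\pi)=\sum_y\left(\pi(y)-\rho(y)\right)\ln\frac{\pi(y)}{\rho(y)}.\label{pinsker}
\end{equation}
We write $\osc h=\sup h-\inf h$. For $k\neq l$ and balanced measures $\xi$ on $\Omega_k$ and $\zeta$ on $\Omega_l$ let
\[
f^x_{kl}(\xi,\zeta)=\sum_{y,z}\xi(y)\zeta(z)\left(S^k_yS^l_zf\right)(x).
\]
If $n=2$ we abbreviate this to $f(\xi,\zeta)$.

\begin{lemma}
\label{bilinear}For balanced measures $\xi_k$ on $\Omega_k$, $1\leq k\leq n$, we have
\[
|f^x_{kl}(\xi_k,\xi_l)|\leq c_{kl}(f,x)\Vert\xi_k\Vert\Vert\xi_l\Vert
\quad\text{and}\quad
\sum_{k,l:k\neq l}f^x_{kl}(\xi_k,\xi_l)\leq K(f)\sum_k\Vert\xi_k\Vert^2 .
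\]
\end{lemma}

\begin{proof}
Normalizing the positive and negative parts, write $\xi_k=\Vert\xi_k\Vert E[\delta_{Y_k}-\delta_{Y_k'}]$, where the pairs $(Y_k,Y'_k)$ are independent. Then $f^x_{kl}(\xi_k,\xi_l)$ is $\Vert\xi_k\Vert\Vert\xi_l\Vert$ times the expectation of the $(k,l)$-entry of $M_f(x,Y,Y')$. Both claims follow.
\end{proof}

The applications also need the following standard facts, for which see \cite{M12} and Sections 2.1 and 2.2 of \cite{M17}. For probability measures $\pi,\rho$, bounded $h$ and $\beta,\gamma>0$, with $S_h(\gamma)=KL(\rho[\gamma h],\rho)$,
\begin{align}
\ln E_\rho e^{\beta(h-E_\rho h)}&=\beta\int_0^\beta\frac{S_h(\gamma)}{\gamma^2}\,d\gamma,\label{herbst}\\
E_\pi h&\leq KL(\pi,\rho)+\ln E_\rho e^h,\label{decouple}\\
S_h(\gamma)&\leq\frac{\gamma^2}{8}(\osc h)^2,\label{hoeffding}\\
S_h(\gamma)&\leq\frac{\gamma^2}{2}E_{\rho[\gamma h]}\left[(h-\inf h)^2\right],\label{onesided}\\
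S_h(\gamma)&\leq\frac{\gamma^2\,\mathrm{Var}_\rho(h)}{2(1-\gamma/3)^2}\quad\text{if }h-E_\rho h\leq1\text{ and }\gamma<3.\label{bennett}
\end{align}

\subsection{An inequality for two variables}

The divergence from a product measure is at least the sum of the divergences of the marginals. The next lemma bounds the defect in this inequality when two variables interact. It keeps the term of first order in the interaction exactly, with its sign. It also expresses this term through conditional laws, which will allow us to sum over pairs.

\begin{lemma}
\label{two}Let $n=2$, $\nu=\mu[f]$ and $c=c_{12}(f,\cdot)\leq3/4$. Let $\pi$ be a strictly positive probability measure, and denote marginals by $\pi_1,\pi_2,\nu_1,\nu_2$. For $(y,z)\in\Omega_1\times\Omega_2$ put
\[
\xi_z=\pi(\cdot|z)-\nu(\cdot|z)\text{ on }\Omega_1,\qquad\zeta_y=\pi(\cdot|y)-\nu(\cdot|y)\text{ on }\Omega_2 .
\]
Then $\Delta:=KL(\pi,\nu)-KL(\pi_1,\nu_1)-KL(\pi_2,\nu_2)$ satisfies
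\[
\Delta\geq-E_{(y,z)\sim\pi}\left[f(\xi_z,\zeta_y)+4c^2\left(\Vert\xi_z\Vert^2+\Vert\zeta_y\Vert^2\right)\right].
\]
\end{lemma}

\begin{proof}
Since $c\leq3/4$ we have
\begin{equation}
e^c-1\leq\tfrac32c\quad\text{and}\quad0\leq e^u-1-u\leq\tfrac23c^2\text{ for }|u|\leq c.\label{elementary}
\end{equation}
Put $p=\pi_1-\nu_1$, $q=\pi_2-\nu_2$, $P=\Vert p\Vert$ and $Q=\Vert q\Vert$, and define $U,V,W\geq0$ by
\[
U^2=E_\pi\Vert\xi_z\Vert^2,\qquad V^2=E_\pi\Vert\zeta_y\Vert^2,\qquad W^2=U^2+V^2 .
\]

We first bound $P$ and $Q$. The logarithm of $\nu(\cdot|z)/\nu(\cdot|z')$ has oscillation at most $c$, so (\ref{pinsker}) gives $\Vert\nu(\cdot|z)-\nu(\cdot|z')\Vert\leq c/4$. From the identity $p=E_\pi\xi_z+\sum_zq(z)\nu(\cdot|z)$ we then get $P\leq U+cQ/4$. Likewise $Q\leq V+cP/4$, and therefore
\begin{equation}
\sqrt{P^2+Q^2}\leq\frac{W}{1-c/4}\leq\frac54W.\label{PQ}
\end{equation}

Next define $h$ by $\nu=e^h\,\nu_1\times\nu_2$. It differs from $f$ by a sum of functions of one variable, so $h$ and $f$ define the same bilinear form on balanced measures. Summing $\nu(z|y)\nu(z'|y')\leq e^c\nu(z|y')\nu(z'|y)$ over $z'$ gives $\nu(z|y)\leq e^c\nu(z|y')$. The function $y\mapsto e^{h(y,z)}=\nu(z|y)/\nu_2(z)$ has $\nu_1$-mean one, and so
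\begin{equation}
|h|\leq c\quad\text{and}\quad\osc e^{h(\cdot,z)}\leq e^c-1\leq\tfrac32c.\label{hbound}
\end{equation}
Introduce the probability measure $\tilde\pi=Z^{-1}e^h\,\pi_1\times\pi_2$, and define $s\geq0$ by $2s^2=KL(\pi,\tilde\pi)$. Then
\[
\Delta=E_\pi\ln\frac{\pi}{e^h\,\pi_1\times\pi_2}=2s^2-\ln Z .
\]
Integrating $e^h$ in either variable against the corresponding marginal of $\nu$ gives one. Hence
\[
Z-1=\sum_{y,z}e^{h(y,z)}p(y)q(z)=f(p,q)+r(p,q),\qquad r=e^h-1-h .
\]
By (\ref{elementary}) the mixed differences of $r$ are at most $\frac43c^2$. Using $\ln Z\leq Z-1$, Lemma \ref{bilinear} and (\ref{PQ}) we obtain
\begin{equation}
\Delta\geq2s^2-f(p,q)-\tfrac43c^2PQ\geq2s^2-f(p,q)-\tfrac{25}{24}c^2W^2.\label{first}
\end{equation}

It remains to replace $p$ and $q$ by $\xi_z$ and $\zeta_y$. The term $2s^2$ will pay for this. Fix $z$, and let $d(y)=e^{h(y,z)}-1$ and $m=\sum_yd(y)p(y)$. Then $(1+d)\pi_1=(1+m)\tilde\pi(\cdot|z)$ and $(1+d)\nu_1=\nu(\cdot|z)$, so that
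\[
\tilde\pi(\cdot|z)-\nu(\cdot|z)-p=d\cdot p-m\,\tilde\pi(\cdot|z).
\]
The norm of the right hand side is at most $\frac12\left(\sum|d\cdot p|+|m|\right)$, which is the larger of the masses of the positive and negative parts of $d\cdot p$. Each of these masses is at most $P(\max d_++\max d_-)=P\osc d\leq\frac32cP$, where we used $E_{\nu_1}d=0$ and (\ref{hbound}). By Pinsker's inequality and the chain rule for divergences, $E_\pi\Vert\pi(\cdot|z)-\tilde\pi(\cdot|z)\Vert^2\leq s^2$. Together with the same argument in the other variable this gives
\[
\left(E_\pi\Vert\xi_z-p\Vert^2\right)^{1/2}\leq s+\tfrac32cP,\qquad
\left(E_\pi\Vert\zeta_y-q\Vert^2\right)^{1/2}\leq s+\tfrac32cQ .
\]
Now $2f(\xi,\zeta)-2f(p,q)=f(\xi-p,\zeta+q)+f(\xi+p,\zeta-q)$. By Lemma \ref{bilinear}, Cauchy-Schwarz and (\ref{PQ}),
\begin{align*}
\left|E_\pi f(\xi_z,\zeta_y)-f(p,q)\right|
&\leq\frac c2\left[\left(s+\tfrac32cP\right)(V+Q)+\left(s+\tfrac32cQ\right)(U+P)\right]\\
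&=\frac{cs}{2}(U+V+P+Q)+\frac{3c^2}{4}(2PQ+PV+QU)\\
&\leq\frac{9\sqrt2}{8}csW+\frac{135}{64}c^2W^2\\
&\leq2s^2+\left(\frac{81}{256}+\frac{135}{64}\right)c^2W^2 .
\end{align*}
Insert this in (\ref{first}) and note that $\frac{81}{256}+\frac{135}{64}+\frac{25}{24}<4$.
\end{proof}

\subsection{From two variables to $n$ variables}

Fix a strictly positive probability measure $\nu$ on $\Omega$. Write $R(\pi)=KL(\pi,\nu)$. Let $R_k(\pi)$ be the divergence between the marginals of $\pi$ and $\nu$ obtained by deleting coordinate $k$, and let $R_{kl}(\pi)$ be the same with coordinates $k$ and $l$ deleted. These are continuous functions on the simplex of probability measures. By the chain rule
\[
H_k(\pi):=R(\pi)-R_k(\pi)=E_{x\sim\pi}\left[KL(\pi_k^x,\nu_k^x)\right].
\]
For strictly positive $\pi$ and $k\neq l$ define
\begin{align*}
\Delta_{kl}(\pi)&=R(\pi)-R_k(\pi)-R_l(\pi)+R_{kl}(\pi),\\
\mathcal{E}_k(\pi)&=E_{x\sim\pi}\left[KL(\pi_k^x,\nu_k^x)+KL(\nu_k^x,\pi_k^x)\right].
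\end{align*}

\begin{proposition}
\label{criterion}Let $0\leq\kappa<1$ and suppose that every strictly positive $\pi$ satisfies
\begin{equation}
\sum_{k,l:k\neq l}\Delta_{kl}(\pi)\geq-\kappa\sum_k\mathcal{E}_k(\pi).\label{hyp}
\end{equation}
Then $R(\pi)\leq(1-\kappa)^{-1}\sum_kH_k(\pi)$ for all $\pi$.
\end{proposition}

\begin{proof}
Fix $C>1/(1-\kappa)$ and let $\pi$ maximize $F=R-C\sum_kH_k$ over the simplex. It suffices to show that $\pi=\nu$, since $F(\nu)=0$.

Suppose that $\pi$ is not strictly positive. Then some $x$ with $\pi(x)=0$ differs from a point of the support in only one coordinate. Let $N\geq1$ be the number of coordinates $k$ such that the support can be reached from $x$ by changing $x_k$. Replace $\pi$ by $(1-\epsilon)\pi+\epsilon\delta_x$. Then $R$ changes by $\epsilon\ln\epsilon+O(\epsilon)$. The function $R_k$ changes by $O(\epsilon)$ for those $N$ coordinates, and by $\epsilon\ln\epsilon+O(\epsilon)$ for the others. So $F$ changes by
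\[
(CN-1)\,\epsilon\ln(1/\epsilon)+O(\epsilon),
\]
which is positive for small $\epsilon$. This contradiction shows that $\pi$ is strictly positive.

The derivative of $F$ at $\pi$ therefore vanishes in every balanced direction $v$. With $\ell_k(x)=\ln\left(\pi_k^x(x_k)/\nu_k^x(x_k)\right)$ and $\langle v,h\rangle=\sum_xv(x)h(x)$ this reads
\begin{equation}
\left\langle v,\ln(\pi/\nu)\right\rangle=C\sum_k\langle v,\ell_k\rangle.\label{EL}
\end{equation}
Let $\pi^{(l)}$ be the law obtained by drawing $x$ from $\pi$ and then redrawing $x_l$ from $\nu_l^x$. We use the directions $v_l=\pi-\pi^{(l)}$. Since $v_l$ annihilates functions which do not depend on $x_l$,
\[
\left\langle v_l,\ln(\pi/\nu)\right\rangle=\langle v_l,\ell_l\rangle=\mathcal{E}_l(\pi).
\]
Now let $k\neq l$. We have
\[
H_k(\pi^{(l)})-\langle\pi^{(l)},\ell_k\rangle=E_{x\sim\pi^{(l)}}\left[KL\left((\pi^{(l)})_k^x,\pi_k^x\right)\right]\geq0 .
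\]
Also $R(\pi^{(l)})=R_l(\pi)$, and $R_k(\pi^{(l)})\geq R_{kl}(\pi^{(l)})=R_{kl}(\pi)$, because deleting a coordinate cannot increase the divergence. Thus
\[
\langle v_l,\ell_k\rangle\geq H_k(\pi)-H_k(\pi^{(l)})\geq\Delta_{kl}(\pi).
\]
Take $v=v_l$ in (\ref{EL}), sum over $l$ and apply (\ref{hyp}). This gives
\[
\sum_l\mathcal{E}_l(\pi)\geq C\sum_l\mathcal{E}_l(\pi)+C\sum_{k,l:k\neq l}\Delta_{kl}(\pi)\geq C(1-\kappa)\sum_l\mathcal{E}_l(\pi).
\]
As $C(1-\kappa)>1$, every $\mathcal{E}_l(\pi)$ is zero. Then $\pi/\nu$ does not depend on any coordinate, so $\pi=\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \protect\ref{main}]
We verify (\ref{hyp}) with $\kappa=\kappa(f)$. Let $\pi$ be strictly positive and put $\xi_k^x=\pi_k^x-\nu_k^x$. Since $2L(f)^2<1$, all the $c_{kl}(f,x)$ are smaller than $3/4$.

Condition $\pi$ and $\nu$ on the coordinates other than $k$ and $l$. By the chain rule, $\Delta_{kl}(\pi)$ is the $\pi$-average of the quantity $\Delta$ of Lemma \ref{two} for these conditional measures. The measures $\xi_z$ and $\zeta_y$ of that lemma are then $\xi_k^x$ and $\xi_l^x$. So
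\[
\Delta_{kl}(\pi)\geq-E_{x\sim\pi}\left[f_{kl}^x(\xi_k^x,\xi_l^x)+4c_{kl}(f,x)^2\left(\Vert\xi_k^x\Vert^2+\Vert\xi_l^x\Vert^2\right)\right].
\]
The measure $\xi_k^x$ does not depend on $l$. We can therefore sum over $k\neq l$ inside the expectation and apply Lemma \ref{bilinear} at each $x$, to get
\[
\sum_{k,l:k\neq l}\Delta_{kl}(\pi)\geq-\left(K(f)+8L(f)^2\right)\sum_kE_{x\sim\pi}\Vert\xi_k^x\Vert^2\geq-\kappa(f)\sum_k\mathcal{E}_k(\pi).
\]
The last step is (\ref{pinsker}).
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Proposition \protect\ref{sharp}]
(i) By Remark 2, $\kappa(f_n)=\beta(n-1)/n+32\beta^2(n-1)/n^2\rightarrow\beta$, so $\limsup A(f_n)\leq1/(1-\beta)$. Let $g=n^{-1/2}\sum_kx_k$. Then $\nu=\mu[\beta g^2/2]$ and $\Sigma^2_\nu(g)\leq1$. As in (\ref{ES}) it follows that $A(f_n)\geq\mathrm{Var}_\nu(g)$. Since $\mu\{|g|>t\}\leq2e^{-t^2/2}$, the central limit theorem and uniform integrability give, for a standard normal variable $G$,
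\[
\mathrm{Var}_\nu(g)\rightarrow\frac{E[G^2e^{\beta G^2/2}]}{E[e^{\beta G^2/2}]}=\frac1{1-\beta}.
\]

(ii) Let $T$ be a sum of $m$ independent uniform signs and $\theta(s)=Ee^{-\epsilon(T-s)^2/8}$. By the local limit theorem, as $m\rightarrow\infty$ through odd integers,
\[
\frac{\theta(0)}{\theta(1)}\rightarrow\frac{\sum_{j\text{ odd}}e^{-\epsilon j^2/8}}{\sum_{j\text{ even}}e^{-\epsilon j^2/8}} .
\]
The limit is less than one, because Poisson summation expresses $\sum_{j\in\mathbb{Z}}(-1)^je^{-\epsilon j^2/8}$ as a sum of positive terms. Fix $m$ with $\theta(0)<\theta(1)$.

Let $N$ be an even square and $n=N(m+1)$. Divide the coordinates into $N$ blocks of size $m$, with sums $T_1,\dots,T_N$, and one block of size $N$, with sum $\sqrt N s$. Put
\[
f=-\frac\epsilon8\sum_{i=1}^N(T_i-s)^2 .
\]
On $\mathbb{R}^n$ this polynomial has a negative semidefinite Hessian, whose diagonal entries all equal $-\epsilon/4$. Deleting the diagonal leaves a matrix with largest eigenvalue at most $\epsilon/4$, so $K(f)\leq\epsilon$. Moreover
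\[
\eta:=\nu\{s=0\}\leq\frac{\nu\{s=0\}}{\nu\{s=1\}}=\frac{\mu\{s=0\}}{\mu\{s=1\}}\left(\frac{\theta(0)}{\theta(1)}\right)^N,
\]
which is exponentially small in $n$, as the first factor on the right is bounded.

Let $\pi$ be $\nu$ conditioned on $\{s>0\}$. Inequality (\ref{sub}) applies to $\pi$ by continuity, and $KL(\pi,\nu)\geq\ln2$ by symmetry. Let $p$ be the conditional $\nu$-probability of $\{s>0\}$ given all coordinates but the $k$-th. A change of one coordinate cannot reverse the sign of $s$, so when $p>0$ the conditional probability of $\{s=0\}$ is $1-p$. Since $p\ln(1/p)\leq1-p$,
\[
H_k(\pi)=\frac{E_\nu[p\ln(1/p)]}{\nu\{s>0\}}\leq\frac{2\eta}{1-\eta}.
\]
Thus $A(f)\geq(1-\eta)\ln2/(2n\eta)$.
\end{proof}

\section{Application to dependent variables}

In this section we prove Theorem \ref{bernstein}. We follow the scheme of \cite{M17}, which combines a self-bounding property of the conditional variances with the decoupling argument of Boucheron, Lugosi and Massart \cite{BLM}. The additional difficulty is that $\nu_k^x$ now varies with $x$. For a function $h$ let $Dh=\sum_l(h-\inf_zS^l_zh)^2$.

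\begin{lemma}
\label{selfbound}Under the assumptions of Theorem \ref{bernstein}, $D\left(\Sigma_\nu^2(g)\right)\leq a^2\,\Sigma^2_\nu(g)$.
\end{lemma}

\begin{proof}
Fix $x$, and write $\sigma_k^2$ and $\Sigma^2$ for the values of $\sigma_k^2(g)$ and $\Sigma_\nu^2(g)$ at $x$. For each $l$ choose $z_l$ to minimize $(S^l_z\Sigma_\nu^2(g))(x)$ over $z$.

Consider one index $l$, and let $x'$ be $x$ with $x_l$ replaced by $z_l$. For $k\neq l$ put $g_k(y)=(S_y^kg)(x)$ and $g'_k(y)=(S^k_yg)(x')$, and define
\[
u=\sum_{k:k\neq l}\mathrm{Var}_{\nu_k^x}(g_k),\qquad
v=\sum_{k:k\neq l}\mathrm{Var}_{\nu_k^{x'}}(g_k),\qquad
w=\sum_{k:k\neq l}\mathrm{Var}_{\nu_k^{x'}}(g'_k).
\]
As $\sigma_l^2(g)$ does not depend on $x_l$, we have $u\geq w$, and the $l$-th term of $D(\Sigma^2_\nu(g))(x)$ is $(u-w)^2$. Let $j_l^2=\sum_kc_{kl}(g,x)^2$. Since $\osc(g_k-g_k')\leq c_{kl}(g,x)$, the triangle inequality gives $|\sqrt v-\sqrt w|\leq j_l/2$. This implies $\min\{u,v\}-w\leq j_l\sqrt u$. With $m_l=v-u$ we get $u-w\leq|m_l|+j_l\Sigma$, and so
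\begin{equation}
\left(D(\Sigma_\nu^2(g))(x)\right)^{1/2}\leq\Big(\sum_lm_l^2\Big)^{1/2}+J(g)\,\Sigma.\label{split}
\end{equation}

To estimate $m_l$, fix $k\neq l$, let $E$ denote expectation under $\nu_k^x$, and put $c=c_{kl}(f,x)\leq3/4$. Let $\phi$ be the function $y\mapsto(S^k_yD^l_{z_l,x_l}f)(x)$ minus its mean. Then $\osc\phi\leq c$ and $\nu_k^{x'}=(1+d)\nu_k^x$, where $1+d=e^{\phi-\lambda}$ and $\lambda=\ln Ee^\phi$. By Hoeffding's lemma $0\leq\lambda\leq c^2/8$. Since $Ed=0$ we also have $|\phi-\lambda|\leq c$ and $\osc d\leq e^c-1$. So (\ref{elementary}) gives
\[
-\tfrac18c^2\leq d-\phi\leq\tfrac23c^2\quad\text{and}\quad Ed^2\leq\tfrac9{16}c^2 .
\]
With $\bar g=g_k-Eg_k$ we have $\mathrm{Var}_{\nu_k^{x'}}(g_k)-\sigma_k^2=E[\bar g^2d]-(E[\bar gd])^2$, and this differs from $E[\bar g^2\phi]$ by at most $c^2\sigma_k^2$. Furthermore $E[\bar g^2\phi]=f^x_{kl}(\xi_k,\zeta_l)$, where
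\[
\xi_k=(\bar g^2-\sigma_k^2)\nu_k^x,\qquad\zeta_l=\delta_{z_l}-\delta_{x_l},\qquad\Vert\xi_k\Vert\leq\sigma_k^2,\qquad\Vert\zeta_l\Vert\leq1 .
\]
For every unit vector $t\in\mathbb{R}^n$ we obtain
\[
\sum_lt_lm_l\leq\sum_{k,l:k\neq l}f^x_{kl}(\xi_k,t_l\zeta_l)+\sum_{k,l}c_{kl}(f,x)^2\sigma_k^2|t_l| .
\]
The first sum on the right is a symmetric bilinear form in the two families $(\xi_k)$ and $(t_l\zeta_l)$. Normalize both in the norm $(\sum_k\Vert\xi_k\Vert^2)^{1/2}$, polarize, and apply Lemma \ref{bilinear} to $f$ and $-f$. This bounds the sum by $(K(f)+K(-f))(\sum_k\sigma_k^4)^{1/2}$. The symmetric matrix $(c_{kl}(f,x)^2)$ has row sums, and hence operator norm, at most $L(f)^2$. So the second sum is at most $L(f)^2(\sum_k\sigma_k^4)^{1/2}$. Finally $\sum_k\sigma_k^4\leq b^2\Sigma^2/4$. Take the supremum over $t$ and substitute in (\ref{split}).
\end{proof}

\begin{proof}[Proof of Theorem \protect\ref{bernstein}]
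By homogeneity we can take $b=1$, and we can assume that $g$ is not constant. Let $\alpha>Aa$ and $W=A\Sigma_\nu^2(g)$, and write $S_h(\gamma)=KL(\nu[\gamma h],\nu)$. Theorem \ref{main}, inequality (\ref{onesided}) for the conditional laws, and Lemma \ref{selfbound} give
\[
S_W(\theta)\leq\frac{A\theta^2}2E_{\nu[\theta W]}[DW]\leq\frac{\alpha^2\theta^2}2E_{\nu[\theta W]}[W]=\frac{\alpha^2\theta^2}{2}\frac{d}{d\theta}\ln E_\nu e^{\theta W}.
\]
Inserting this in (\ref{herbst}) and rearranging we get
\[
\ln E_\nu e^{\theta W}\leq\frac{\theta E_\nu W}{1-\alpha^2\theta/2}\quad\text{for }0<\theta<2/\alpha^2 .
\]
Let $r=1/3+\alpha/2$ and $0<\gamma<1/r$. Put $v=\gamma/(1-\gamma/3)$ and $\theta=v/\alpha$, so that $\alpha^2\theta/2=\alpha v/2<1$. By Theorem \ref{main} and (\ref{bennett}), followed by (\ref{decouple}) for $\theta W$,
\[
S_g(\gamma)\leq\frac{v^2}2E_{\nu[\gamma g]}[W]\leq\frac{\alpha v}2S_g(\gamma)+\frac{v^2E_\nu W}{2(1-\alpha v/2)} .
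\]
Hence $S_g(\gamma)\leq\gamma^2E_\nu W/(2(1-r\gamma)^2)$, and (\ref{herbst}) gives
\[
\ln E_\nu e^{\beta(g-E_\nu g)}\leq\frac{\beta^2E_\nu W}{2(1-r\beta)}\quad\text{for }0<\beta<1/r .
\]
Apply Markov's inequality with $\beta=t/(E_\nu W+rt)$ and let $\alpha$ decrease to $Aa$.
\end{proof}

\section{Application to the Chernoff exponent}

\begin{proof}[Proof of Theorem \protect\ref{meanfield}]
By compactness some product measure $\rho=\prod\rho_k$ attains $\Phi(f)$. In this proof $E$ denotes integration against $\rho$, $E_k$ integration of the $k$-th coordinate, and $E_{-k}$ integration of all the others. Optimality in the factor $\rho_k$ means that
\begin{equation}
\rho_k=\mu_k\left[E_{-k}f\right].\label{fixed}
\end{equation}
Let $\nu=\mu[f]$ and $r_k=f-E_kf-E_{-k}f+Ef$. By (\ref{fixed}), $\nu_k^x$ is the tilt of $\rho_k$ by $r_k$. As $E_kr_k=0$, we have $KL(\rho_k,\nu_k^x)=\ln E_ke^{r_k}$. Theorem \ref{main} and Jensen's inequality give
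\begin{equation}
0\leq\ln E_\mu e^f-\Phi(f)=KL(\rho,\nu)\leq\frac1{1-\kappa(f)}\sum_k\ln Ee^{r_k}.\label{mf}
\end{equation}

Fix $k$ and $x_k$, and regard $r_k$ as a function of the other coordinates, with their product law $\rho_{-k}$. It has mean zero, and its oscillation in the $l$-th coordinate is at most $c_{kl}(f,x)$. Let $V_k(x)=\sum_lc_{kl}(f,x)^2$, which does not depend on $x_k$. By (\ref{sub}) for $\rho_{-k}$ with $A=1$, together with (\ref{hoeffding}) and (\ref{decouple}),
\[
S_{r_k}(\gamma)\leq\frac{\gamma^2}8E_{\rho_{-k}[\gamma r_k]}[V_k]\leq\frac{\gamma^2}8\left(S_{r_k}(\gamma)+\ln Ee^{V_k}\right).
\]
So $S_{r_k}(\gamma)\leq(\gamma^2/7)\ln Ee^{V_k}$ for $\gamma\leq1$, and (\ref{herbst}) gives $\ln E_{-k}e^{r_k}\leq\frac17\ln Ee^{V_k}$ for every $x_k$. Since $0\leq V_k\leq L(f)^2<1/2$, we have $e^{V_k}\leq1+\frac75V_k$. It follows that $\ln Ee^{r_k}\leq\frac15EV_k$. Substitute this in (\ref{mf}) and use $\sum_kV_k\leq J(f)^2$.
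\end{proof}

\begin{proof}[Proof of Corollary \protect\ref{cramer}]
We have $\Phi(\beta f)=\beta t-I$, so the upper bound follows from Theorem \ref{meanfield} and Markov's inequality. For the lower bound, (\ref{fixed}) applied to $\beta f$ shows that $\ln(d\rho/d\mu)=I+\beta\ell$, where $\ell=\sum_k(E_{-k}f-t)$. The function $\ell$ is centered and is an orthogonal projection of $f-t$ in $L^2(\rho)$, so its variance is at most $s^2$. By Chebyshev's inequality the event $B=\{f\geq t-2s,\ \ell\leq2s\}$ has $\rho(B)\geq1/2$. Thus $\mu(B)=E_\rho[e^{-I-\beta\ell}1_B]\geq\frac12e^{-I-2\beta s}$.
\end{proof}

\section{Application to the Gibbs sampler}

\begin{proof}[Proof of Theorem \protect\ref{gibbs}]
Here $\Omega$ is arbitrary. Suppose that $\pi$ has a bounded log-density with respect to $\nu$. Redrawing coordinate $k$ preserves this property and reduces $KL(\pi,\nu)$ by $H_k(\pi)$. By convexity of the divergence and Theorem \ref{main}, one step of the sampler therefore multiplies $KL(\pi,\nu)$ by at most $1-(1-\kappa(f))/n$.

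We next bound the divergence after an initial phase. Fix $o\in\Omega$ and let $\rho=\prod_k\nu_k^o$. All the $c_{kl}(f,x)$ are less than one, so $e^{-n}\leq d\nu_k^x/d\nu_k^o\leq e^n$ for all $k$ and $x$. Take any fixed sequence of updates in which every coordinate occurs. By conditioning successively at the last update of each coordinate, we see that the final law has a density in $[e^{-n^2},e^{n^2}]$ with respect to $\rho$, whatever the initial law. This applies in particular to the invariant measure $\nu$. So the final law has a bounded log-density with respect to $\nu$, and divergence at most $2n^2$.

The first $\lceil n\ln(2n/\epsilon)\rceil$ steps update every coordinate, except on an event of probability at most $\epsilon/2$. Condition on the complement of this event. By Pinsker's inequality, after $j$ further steps the distance to $\nu$ is at most $n\exp(-j(1-\kappa(f))/(2n))$. This is at most $\epsilon/2$ for $j\geq2n\ln(2n/\epsilon)/(1-\kappa(f))$.
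\end{proof}

\section{Appendix: Reduction to finite spaces}

Let $f,g\in\mathcal{A}(\Omega)$. Both are measurable with respect to a product of countably generated $\sigma$-fields. Choose increasing sequences of finite partitions of the $\Omega_k$ which generate these $\sigma$-fields. Let $f_m$ and $g_m$ be the conditional expectations under $\mu$ given the $m$-th product partition. After discarding null cells, they are functions on a finite product space with a strictly positive product measure.

A first or mixed difference of $f_m$ is the expectation of the corresponding difference of $f$, when the arguments are drawn independently from the cells concerned. The largest eigenvalue and the Euclidean norm are convex. Jensen's inequality thus gives $K(\pm f_m)\leq K(\pm f)$, $L(f_m)\leq L(f)$ and $J(f_m)\leq J(f)$. For $L$ and $J$ one uses a common random point $x$ and draws the substituted values separately for each pair $(k,l)$. In the same way $J(g_m)\leq J(g)$, and the bound $b$ passes from $g$ to $g_m$. So the inequalities for finite spaces apply to $f_m$ and $g_m$, with the constants which belong to $f$ and $g$.

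By martingale convergence $f_m\rightarrow f$ and $g_m\rightarrow g$ boundedly and almost surely. By Fubini's theorem and dominated convergence, this kind of convergence is preserved when coordinates are integrated out. All normalizing constants are bounded away from zero. It follows that the divergences in Theorem \ref{main} converge, which proves that theorem in general.

The mean and the variance term in Theorem \ref{bernstein} converge as well, and Fatou's lemma carries the tail bound to the limit. For Theorem \ref{meanfield}, every product measure on the finite space lifts to a product measure $\rho$ on $\Omega$ whose density is constant on cells. The lift has the same divergence and satisfies $E_\rho f=E_\rho f_m$. Hence $\Phi(f_m)\leq\Phi(f)$, while $\ln E_\mu e^{f_m}\rightarrow\ln E_\mu e^f$. This gives the upper bound, and the lower bound is (\ref{decouple}).

\begin{thebibliography}{99}

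\bibitem{ABXY} A. Adhikari, C. Brennecke, C. Xu, H.-T. Yau. Spectral gap estimates for mixed $p$-spin models at high temperature. \emph{Probab. Theory Related Fields}, 2024.

\bibitem{AJKPV22} N. Anari, V. Jain, F. Koehler, H. T. Pham, T.-D. Vuong. Entropic independence: optimal mixing of down-up random walks. \emph{STOC}, 2022.

\bibitem{AJKPV24} N. Anari, V. Jain, F. Koehler, H. T. Pham, T.-D. Vuong. Universality of spectral independence with applications to fast mixing in spin glasses. \emph{SODA}, 2024.

\bibitem{AKV} N. Anari, F. Koehler, T.-D. Vuong. Trickle-down in localization schemes and applications. \emph{STOC}, 2024.

\bibitem{BE} D. Bakry, M. \'{E}mery. Diffusions hypercontractives. \emph{S\'{e}minaire de Probabilit\'{e}s XIX}, 1985.

\bibitem{BB} R. Bauerschmidt, T. Bodineau. A very simple proof of the LSI for high temperature spin systems. \emph{J. Funct. Anal.} 276, 2019.

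\bibitem{BLM} S. Boucheron, G. Lugosi, P. Massart. Concentration inequalities using the entropy method. \emph{Ann. Probab.} 31, 2003.

\bibitem{BCDP} A.-S. Boudou, P. Caputo, P. Dai Pra, G. Posta. Spectral gap estimates for interacting particle systems via a Bochner-type identity. \emph{J. Funct. Anal.} 232, 2006.

\bibitem{CCP} P. Caputo, Z. Chen, D. Parisi. Factorizations of relative entropy using stochastic localization. Preprint, 2025.

\bibitem{CDP} P. Caputo, P. Dai Pra, G. Posta. Convex entropy decay via the Bochner-Bakry-Emery approach. \emph{Ann. Inst. H. Poincar\'{e} Probab. Statist.} 45, 2009.

\bibitem{CMT} P. Caputo, G. Menz, P. Tetali. Approximate tensorization of entropy at high temperature. \emph{Ann. Fac. Sci. Toulouse Math.} 24, 2015.

\bibitem{CMS} P. Caputo, F. M\"{u}nch, J. Salez. Entropy and curvature: beyond the Peres-Tetali conjecture. \emph{Trans. Amer. Math. Soc.}, 2025.

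\bibitem{CD} S. Chatterjee, A. Dembo. Nonlinear large deviations. \emph{Adv. Math.} 299, 2016.

\bibitem{CE} Y. Chen, R. Eldan. Localization schemes: a framework for proving mixing bounds for Markov chains. \emph{FOCS}, 2022.

\bibitem{CCZ} Z. Chen, Z. Chen, X. Zhang. Discrete isoperimetric inequalities via curvature. arXiv:2609.24687, 2026.

\bibitem{Eldan} R. Eldan. Gaussian-width gradient complexity, reverse log-Sobolev inequalities and nonlinear large deviations. \emph{Geom. Funct. Anal.} 28, 2018.

\bibitem{EKZ} R. Eldan, F. Koehler, O. Zeitouni. A spectral condition for spectral gap: fast mixing in high-temperature Ising models. \emph{Probab. Theory Related Fields} 182, 2022.

\bibitem{GSS} F. G\"{o}tze, H. Sambale, A. Sinulis. Higher order concentration for functions of weakly dependent random variables. \emph{Electron. J. Probab.} 24, 2019.

\bibitem{LMY} D. Lacker, S. Mukherjee, L. C. Yeung. Mean field approximations via log-concavity. \emph{Int. Math. Res. Not.}, 2024.

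\bibitem{Marton} K. Marton. Logarithmic Sobolev inequalities in discrete product spaces. \emph{Combin. Probab. Comput.} 28, 2019.

\bibitem{M12} A. Maurer. Thermodynamics and concentration. \emph{Bernoulli} 18, 2012.

\bibitem{M17} A. Maurer. A Bernstein-type inequality for functions of bounded interaction. arXiv:1701.06191, 2017.

\bibitem{Opp} I. Oppenheim. Local spectral expansion approach to high dimensional expanders, Part I: Descent of spectral gaps. \emph{Discrete Comput. Geom.} 59, 2018.

\bibitem{Rothaus} O. S. Rothaus. Hypercontractivity and the Bakry-Emery criterion for compact Lie groups. \emph{J. Funct. Anal.} 65, 1986.

\bibitem{SY} J. Salez, P. Youssef. Intrinsic regularity in the discrete log-Sobolev inequalities. Preprint, 2025.

\end{thebibliography}

\end{document}
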